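# Higher partial wave contribution to the energy and column density of a Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

In a dilute Bose gas of density $n$, both the Gross-Pitaevskii energy and the Lee-Huang-Yang (LHY) correction [1] depend on the interaction only through the s-wave scattering length $a$. Experiments reaching $na^3\sim10^{-2}$ [2] raised the question of what the other partial waves contribute. Gupta and Rai Dastidar [3] inserted s- and d-wave amplitudes, taken at a fixed momentum, into the energy functional of a trapped condensate. They found d-wave effects of up to 20% in the column density. Their functional is modelled on Beliaev's dispersion relation [4] and is not derived from the many-body Hamiltonian. Effective field theory [5] and Tan's analysis of three bosons [6] predict instead that details of the potential first enter the energy density at order $n^3$, through the effective range and a three-body parameter $D$. These are formal expansions, and the rigorous results stop earlier. The LHY formula is proved for local repulsive potentials [7–9]. The next term, of order $n^3\ln n$, is known as an upper bound in the thermodynamic limit [10], and from both sides in the Gross-Pitaevskii regime [11].

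In this letter the leading contribution of the higher partial waves is derived rigorously from the many-body Hamiltonian, in the thermodynamic limit. The interaction is repulsive, may have any finite strength, and may differ from one partial wave to another. We prove that changing the waves $l\ge2$ changes the energy density by $\Gamma n^3+o(n^3)$. The constant $\Gamma$ is given by a three-body variational principle, and it is strictly positive whenever repulsion is added in any such wave. We also find the resulting change of the column density in closed form. To our knowledge, no contribution of order $n^3$ has previously been determined rigorously for a three-dimensional continuum Bose gas with pair forces.

## 2 Theory

We set $\hbar=2m=1$ and take the range of the force as the unit of length. For a pair of atoms, let $X$ be the centre of mass, $r$ the separation, and $P_l$ the projector on relative angular momentum $l$. The interaction is

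$$V=\sum_{l\ \rm even}v_l(r)P_l,\qquad 0\le v_l\le\bar v,\qquad v_l(r)=0\ \ (r>1),\qquad v_0\not\equiv0. \tag{1}$$

This class contains all bounded, repulsive, local central potentials of unit range, and their s, s+d, s+d+g, … truncations. Write $\theta=1(r\le1)$ and $Q=1-P_0$. Then $0\le V\le\bar v\theta$, and $V$ commutes with functions of $r$, $X$ and the other atoms' positions.

Let $f$ solve $(-2\Delta+v_0)f=0$ with $f=1-a/r$ for $r>1$. Then
$$g=8\pi a=\int(2|\nabla f|^2+v_0f^2)=\int v_0f .$$

Let $E_N$ be the bosonic ground state energy of $H_N=-\sum_i\Delta_i+\sum_{i<j}V_{ij}$ on a torus of side $L$. For small chemical potential $\mu$ the pressure is
$$p_V(\mu)=-\lim_{L\to\infty}L^{-3}\min_N(E_N-\mu N).$$
Its Legendre transform $e_V(n)$ is the ground state energy density at mean density $n$.

Finally, let $h$ be the three-body Hamiltonian in free space. Let $\phi$ be the symmetric solution of $h\phi=0$ that tends to 1 when all three atoms are far apart (Lemma 4). It depends only on $\mathbf r=x_1-x_2$ and $\mathbf y=x_3-X_{12}$.

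**Theorem 1.** *Let $V$ and $V'$ be of the form (1) with the same $v_0$, and put $w=V'-V$. Then, as $n\to0$ and $\mu\to0^+$,*

$$e_{V'}(n)-e_V(n)=\Gamma n^3+o(n^3),\qquad p_{V'}(\mu)-p_V(\mu)=-\Gamma(\mu/g)^3+o(\mu^3), \tag{2}$$

*where*

$$\Gamma=\frac16\min_\xi\Big\{\langle\xi,h\xi\rangle+\sum_{i<j}\langle\phi+\xi,w_{ij}(\phi+\xi)\rangle\Big\}=\frac12\langle\phi',w_{12}\phi\rangle . \tag{3}$$

*The scalar products are integrals over $(\mathbf r,\mathbf y)\in\mathbb R^6$, the minimum is over symmetric $\xi\in\dot H^1(\mathbb R^6)$, and $\phi'$ belongs to $V'$. If $w\ge0$ and $w\ne0$, then $\Gamma>0$.*

The proof computes $\langle\sum w_{ij}\rangle$ in the exact ground state. We show that a close pair has an $l\ge2$ component essentially only when a third atom is nearby, and that three nearby atoms are in the state $\phi$. The lower orders of the energy never have to be expanded.

Constants $C,c$ depend only on $v_0$ and $\bar v$ unless indicated. The limit $L\to\infty$ is always taken before $\mu\to0$.

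**Two inequalities.** For $0<\varepsilon\le1$ let $\eta_\varepsilon(x)=\exp(-\sqrt{1+\varepsilon^2|x|^2})$. Let $\gamma_t$ be the kernel of $e^{t\Delta}$ on $\mathbb R^{3k}$, and define the weights
$$G_0=\prod_{i\le k}\eta_\varepsilon(x_i-y_i),\qquad G_t=\gamma_t*G_0 ,$$
periodized on the torus. They satisfy $|\nabla G_t|\le C\varepsilon G_t$ and $|\nabla^2G_t|\le C\varepsilon^2G_t$.

Put $J_t(x)=\sup_{|x'-x|\le2}|\nabla^2G_t(x')|^2/G_t(x)$ and $\kappa(t)=\min(\varepsilon^4,t^{-2})$. The Schwarz inequality and $|\nabla^2\gamma_t|^2/\gamma_t\le Ct^{-2}\gamma_{2t}$ give
$$J_t\le C\varepsilon^4G_t,\qquad J_t\le C\kappa(t)G_{2t},\qquad \int_0^\infty\kappa\,dt=2\varepsilon^2 .$$

Let $\bar G_t$ be $G_t$ evaluated at $x_i=x_j=X_{ij}$. It commutes with $V_{ij}$. For $F$ symmetric in $i$ and $j$,

$$\mathrm{Re}\langle G_tF,V_{ij}F\rangle\ge\tfrac12\langle F,\bar G_tV_{ij}F\rangle-C\langle F,J_t\theta_{ij}F\rangle . \tag{4}$$

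To see this, symmetrize $G_t$ in $i$ and $j$. On $r_{ij}\le1$ the result differs from $\bar G_t$ only by a second order Taylor remainder. The Schwarz inequality and $V^2\le\bar vV$ then give (4).

The second inequality is a cell bound of the kind used in [12]. Put $m$ atoms in a cube of side $\ell\ge8$. Keep their Neumann kinetic energy and the interaction of pairs whose centre is at least 1 from the boundary. This energy $\mathcal Q$ satisfies

$$\mathcal Q\ge c\,(m-1)/\ell^3 . \tag{5}$$

For $m=2$, split a wave function into its mean $\bar\psi$ and a remainder $\tilde\psi$. The Poincaré and Sobolev inequalities give $\ell^{-2}\|\tilde\psi\|^2+\|\theta\tilde\psi\|^2\le C\mathcal Q[\psi]$. The interaction energy of $\bar\psi$ is at least $c\ell^{-3}\|\bar\psi\|^2$, and at most $2\mathcal Q[\psi]+2\bar v\|\theta\tilde\psi\|^2$. This proves (5) for $m=2$. For larger $m$, group the atoms into disjoint pairs.

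**Local densities.** We temporarily replace $V$ by $V+\lambda\theta$, with $0<\lambda\le1$. We work either on the torus or in $\mathbb R^3$ with a trap $U(x/L)$, where $U\ge0$ is continuous and grows quadratically.

Let $\Omega_\lambda=\min_N(E_N-\mu N)$. By (5), a minimizing state $\Psi$ exists for small $\mu$. On the torus we choose it with definite total momentum. Write $\langle A\rangle_k=\frac{N!}{(N-k)!}\langle\Psi,A\Psi\rangle$. Let $M_k$ be the supremum, over unit cubes of $\mathbb R^{3k}$, of the integral of the $k$-point density.

**Lemma 1.** *For small $\mu$ and $k\le40$, $M_k\le C(\mu\lambda^{-3/4})^k$. If $\lambda=\mu^{6/5}$, then $M_k\le C\mu^k$ for $k\le4$. For $k\le3$ the last bound also holds with $|\Psi|^2$ replaced by $\sum_{i\le k}|\nabla_i\Psi|^2$.*

*Proof.* As in [13], we use the Schrödinger equation itself. Test it with $G_t\Psi$, and use (4) together with $H_{N-k}-E_N\ge-k\mu$. This gives

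$$T+\tfrac12\sum_{i\le k,\,j>i}\langle\bar G_t(V+\lambda\theta)_{ij}\rangle_k\le\langle\tfrac12\Delta G_t+k\mu G_t\rangle_k+C\sum_{i\le k,\,j>i}\langle J_t\theta_{ij}\rangle_k , \tag{6}$$

where $T=\frac{N!}{(N-k)!}\sum_{i\le k}\int G_t|\nabla_i\Psi|^2$. If $\varepsilon\le\varepsilon_1=c\lambda^{1/4}$, the last term is absorbed by half of the interaction term on the left.

*Large scales.* Let $\varepsilon\le\min(2\sqrt\mu,\varepsilon_1)$, $\eta=\eta_\varepsilon(\cdot-y)$ and $\nu=\sum_i\eta(x_i)$. On a torus with $\varepsilon L<1$, take $\eta=1$. We claim that

$$\langle\nu^k\rangle\le C(\mu\varepsilon^{-3})^k . \tag{7}$$

Use (6) with the weight $\prod\eta(x_i)$. Its right side is at most $C\mu\langle\nu^k\rangle$. On the left, keep the terms involving atom 1 and symmetrize. Atom $i$ then carries the weight $\eta(x_i)\sum\eta(x_{i_2})\cdots\eta(x_{i_k})$, summed over distinct other atoms. This weight is at least $c\,\eta(x_i)\nu^{k-1}$ once $\nu\ge C$.

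Divide space into cells $B$ with $\ell^{-3}\simeq A\mu$, where $A$ is a large constant. Let $m_B$ be the occupation of $B$ and $\eta_B$ the value of $\eta$ at its centre. Since $\varepsilon\ell\le1$, the quantity $\tilde\nu=\sum\eta_Bm_B$ is comparable to $\nu$. Also $Z=\sum\eta_B$ is large and at most $CA\mu\varepsilon^{-3}$. Applying (5) for each assignment of atoms to cells gives
$$cA\mu\,\langle\tilde\nu^{k-1}(\tilde\nu-Z)\,1(\tilde\nu\ge2Z)\rangle\le C\mu\langle\tilde\nu^k\rangle ,$$
with $c,C$ independent of $A$. For large $A$ this yields $\langle\tilde\nu^k\rangle\le2(2Z)^k$, which is (7).

*The first bound.* If $\varepsilon_1\le2\sqrt\mu$, it follows from (7) and Hölder's inequality. Otherwise take $\varepsilon=\varepsilon_1$. Since $\partial_tG_t=\Delta G_t$, (6) shows that $e^{2k\mu t}\langle G_t\rangle_k$ is nondecreasing. Moreover
$$G_{1/\mu}\le C\prod_i\varepsilon^{-3}\mu^{3/2}\eta_{\sqrt\mu}(x_i-y_i).$$
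Hence (7) gives $\langle G_0\rangle_k\le C(\mu\varepsilon_1^{-3})^k$.

*The second bound.* Repeat the heat flow with a small fixed $\varepsilon$, now keeping the last term of (6). Let $A_k=\sup_y\langle G_0\rangle_k$. Each $G_{2t}$ is an average of translates of $G_0$, so integration up to $t=1/\mu$ gives
$$A_k\le C_\varepsilon\mu^k+C\varepsilon^2A_k+C_\varepsilon M_{k+1}.$$
Thus $M_k\le C\mu^k+CM_{k+1}$. For $\lambda=\mu^{6/5}$ the first bound gives $M_{40}\le C\mu^4$, and downward induction finishes the estimate. The gradient bound follows from (6) with $t=0$ and $\varepsilon=1$. ∎

**Lemma 2.** *We have $0\le\Omega_\lambda-\Omega_0\le C_{\mu,U}\lambda^{1/5}L^3$. On the torus with $\lambda=\mu^{6/5}$, we have $\Omega_\lambda-\Omega_0=o(\mu^3)L^3$.*

*Proof.* For almost every $\lambda$, $d\Omega_\lambda/d\lambda=\langle\sum\theta_{ij}\rangle$. This is bounded by $\sum_B\langle m_B^2\,1(m_B\ge2)\rangle$, summed over eight shifted grids of cells of fixed size. By Hölder's inequality and Lemma 1,
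$$\langle m_B^2\,1(m_B\ge2)\rangle\le C\langle(m_B-1)_+\rangle^{19/20}(1+\mu\lambda^{-3/4})^{21/20}.$$

On the torus, $E_N\le\mu N$ and (5) with $\ell^{-3}\simeq A\mu$ give $N\le C\mu L^3$. Then (5) with fixed $\ell$ gives $\langle(m_B-1)_+\rangle\le C\mu^2$. Integration in $\lambda$ yields
$$\Omega_\lambda-\Omega_0\le CL^3\big(\mu^{19/10}\lambda+\mu^{59/20}\lambda^{17/80}\big),$$
which proves both claims on the torus.

In a trap, $\Omega_\lambda\le0$ and (5) give $\sum_B(1+|x_B/L|^2)\langle m_B\rangle\le C_{\mu,U}L^3$, where $x_B$ is the centre of $B$. Hölder's inequality gives $\sum_B\langle m_B\rangle^{19/20}\le C_{\mu,U}L^3$, and we integrate as before. ∎

**Lemma 3.** *For small $\mu$, the limit $p_V$ exists. In a trap, $L^{-3}\Omega_0\to-\int p_V(\mu-U(x))\,d^3x$.*

*Proof.* By Lemma 2 it suffices to treat fixed $\lambda>0$. The pressures of Dirichlet cubes of side $\ell$ are convex in $\mu$ and vanish for $\mu\le0$. By (5) they are uniformly bounded for small $\mu$. They therefore converge locally uniformly, along a sequence $\ell\to\infty$, to a function $p$.

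Products of ground states in cubes separated by corridors of width 2 give $\limsup L^{-3}\Omega_\lambda\le-\int p(\mu-U)$.

For the converse, take a partition $\sum\chi_\alpha^2=1$ subordinate to cubes of side $\ell$, with overlaps of width $\sqrt\ell$ and gradients $O(\ell^{-1/2})$. Localize each atom by $\psi\mapsto(\chi_\alpha\psi)_\alpha$. The kinetic error is at most $CN/\ell$. On $r\le1$ we have $\chi_\alpha(x_1)\chi_\alpha(x_2)=\chi_\alpha(X)^2+O(\ell^{-1/2})$. The localized interaction is therefore at most $(1+\delta)(V+\lambda\theta)$, where $\delta=C\ell^{-1/2}/\lambda$.

So $(1+\delta)H_N+CN/\ell$ dominates the sum of the Dirichlet Hamiltonians in the localized state. Letting $L\to\infty$ and then $\ell\to\infty$ gives the matching lower bound. The same two bounds on the torus show that its pressure converges to $p$. ∎

**The zero-energy solution.** Let $\|\cdot\|_{(1)}$ and $\|\cdot\|_{(\infty)}$ be the sum and the supremum of the $L^2$ norms over the unit cubes of a grid in $\mathbb R^{3k}$. In the next lemma $k=2$ or $3$, and $h=-\Delta+\sum V_{ij}$ contains either all pairs or a single pair. Functions are symmetric in each interacting pair, $d(x)$ is the least separation among those pairs, and $\chi_t=e^{-th}\chi$.

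**Lemma 4.** *For all $t\ge0$,*

$$\|\chi_t\|_{(1)}\le C\|\chi\|_{(1)},\qquad\|\chi_t-\gamma_t*\chi\|_{(1)}\le C\|\chi/(1+d)\|_{(1)} . \tag{8}$$

*There is a real, translation invariant solution of $h\phi=0$ with $\|(1+d)(\phi-1)\|_{(\infty)}\le C$, such that*

$$\Big\|\chi_t-\Big(\int\phi\chi\Big)\gamma_t\Big\|_{(1)}\to0\qquad(t\to\infty). \tag{9}$$

*Every solution with finite $\|\cdot\|_{(\infty)}$ is a multiple of $\phi$. For a single pair, $\phi=f$.*

*Proof.* For $F\in L^2$ let $F_s=e^{-sh}F$ and $A(s)=\sup_y\int G_0|F_s|^2$. Differentiate $\int G_{t-s}|F_s|^2$ in $s$ and use (4). This gives
$$A(t)\le\sup_y\int G_t|F|^2+C\int_0^t\kappa(\tau)A(t-\tau)\,d\tau .$$
Fix $\varepsilon$ so that $C\int\kappa\le\frac12$. Then $A(t)\le2A(0)$, and duality gives the first bound in (8).

If $F$ is supported in $d\le K$, the first term on the right is at most $C_K(1+t)^{-3/2}\|F\|_{(\infty)}^2$. Hence $A(t)\to0$, uniformly over such $F$ with $\|F\|_{(\infty)}\le1$. By duality $\|1(d\le K)\chi_t\|_{(1)}\to0$ for every $K$. Therefore $\|\chi_t/(1+d)\|_{(1)}\to0$.

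Next we follow Cook's method. Duhamel's formula bounds the second expression in (8) by $C\int_0^\infty\|1(d\le1)\,\gamma_s*\chi\|_{(1)}\,ds$. For $\chi$ in a unit cube at $y$, the integrand is at most $C(1+s)^{-3/2}e^{-c\,d(y)^2/(1+s)}\|\chi\|_2$. Integration proves the second bound.

Apply that bound to $\chi_T$ with $T$ large. It shows that $\int\chi_t$ has a limit $I(\chi)$, and that $\|\chi_t-I(\chi)\gamma_t\|_{(1)}\to0$. It also gives $|I(\chi)-\int\chi|\le C\|\chi/(1+d)\|_{(1)}$. Thus $I(\chi)=\int\phi\chi$ with $\phi$ as stated, and $I(\chi_t)=I(\chi)$ gives $h\phi=0$.

For any solution $\psi$ with finite $\|\cdot\|_{(\infty)}$, the integral $\int\psi\chi_t$ is constant in $t$. By (9), $\psi=\phi\lim_t\int\psi\gamma_t$. ∎

**The ground state at short distances.** From now until the end of this section the many-body system is on the torus, with $\lambda=\mu^{6/5}$. For $k=2,3$ and $x\in\mathbb R^{3k}$ define
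$$u(x)=\Big[\frac{N!}{(N-k)!\,\mu^k}\Big]^{1/2}\Psi(x,\cdot).$$
This is a vector in the Hilbert space of the other $N-k$ atoms. Put $\phi_2=f$ and $\phi_3=\phi$.

**Lemma 5.** *There are vectors $\Phi_k$ such that $u-\phi_k\Phi_k\to0$ in $L^2_{\rm loc}$ and $\|\Phi_k\|^2\to g^{-k}$. Moreover $p_V(\mu)=\mu^2/2g+o(\mu^2)$.*

*Proof.* For real test functions write $u(\chi)=\int\chi u$. Only the symmetric part of $\chi$ matters. By Lemma 1, $u$ and $\nabla u$ are bounded in $\|\cdot\|_{(\infty)}$.

Let $\mathcal K=H_{N-k}-E_N+k\mu\ge0$. The Schrödinger equation implies

$$|\langle u(\chi'),\,u(h\chi)+\mathcal Ku(\chi)\rangle|\le C\mu\|\chi\|_{(1)}\|\chi'\|_{(1)} . \tag{10}$$

Indeed, the terms $k\mu$ and $\lambda\theta_{ij}$ with $i,j\le k$ are $O(\mu)$. Interactions between periodic images contribute terms that vanish as $L\to\infty$.

It remains to bound the interaction with the other atoms. Let $\chi$ be supported in a unit cube, and let $\mathcal N$ count the other atoms within a fixed distance of its $k$ projections on $\mathbb R^3$. By the Schwarz inequality the contribution is at most
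$$C\|\chi\|_2\,\|\mathcal N^{1/2}u(\chi')\|\,\|\mathcal N^{1/2}u\|_{(\infty)} .$$
Since $\|\mathcal N^{1/2}u\|_{(\infty)}^2\le C\mu^{-k}M_{k+1}\le C\mu$, summation over cubes gives (10).

Now let $\chi$ be smooth with $\|\chi\|_{(1)}\le1$. Put $c(t,s)=\mathrm{Re}\langle u(\chi_t),u(\chi_s)\rangle$ and $b(t)=c(t,t)$. These are bounded, by (8). By (10), both partial derivatives of $c$ equal $\mathrm{Re}\langle u(\chi_t),\mathcal Ku(\chi_s)\rangle+O(\mu)$. Hence
$$b'(t)\ge-C\mu,\qquad c(0,2t)=b(t)+O(\mu t).$$

Since $2c(0,2t)\le b(0)+b(2t)$, the function $\beta(t)=b(t)-b(0)$ satisfies $\beta(t)\le\frac12\beta(2t)+C\mu t$. Iterating $j$ times gives $\beta(t)\le C2^{-j}+Cj\mu t$. Thus $|\beta(t)|\le C\sqrt{\mu t}$ for $\mu t\le1$. As $\|u(\chi_{2t})-u(\chi)\|^2=\beta(2t)-2\beta(t)+O(\mu t)$, we conclude that

$$\|u(\chi_t)-u(\chi)\|\le C(\mu t)^{1/4}\|\chi\|_{(1)} . \tag{11}$$

Choose $t=\mu^{-9/10}$ and $\Phi_k=u(\gamma_t)$. Equations (9) and (11) give $u(\chi)-(\int\phi_k\chi)\Phi_k\to0$. Take for $\chi$ the translates of a mollifier of width $\delta$. Mollification changes $u$ by $O(\delta)$ in $\|\cdot\|_{(\infty)}$, because $\nabla u$ is bounded. This proves the local convergence.

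*Normalization.* Let $\ell=\mu^{-2/5}$. For $\chi$ in a unit cube at $y$ with $|y|\le C\ell$, (8) and (11) give
$$\Big\|u(\chi)-\Big(\int\chi\Big)\Phi_k\Big\|\le C\|\chi\|_2\Big[(\mu t)^{1/4}+\frac1{1+d(y)}+\frac{\ell}{\sqrt t}\Big].$$
After mollifying again, we see that $\|u-\Phi_k\|^2$ tends to zero on average over a cube of side $\ell$ in $\mathbb R^{3k}$.

Let $Y$ be the number of atoms in a spatial cube of side $\ell$, divided by $\mu\ell^3$. Since $\mu\ell^3\to\infty$,
$$\|\Phi_k\|^2=\langle Y^k\rangle+o(1),\qquad\langle Y^4\rangle\le C,\qquad\langle Y\rangle=N/\mu L^3 .$$

We now bound the energy from both sides. Let $n_i$ count the other atoms within distance $K$ of atom $i$. Insert $1\ge n_i-n_i(n_i-1)$ into its kinetic energy. By Lemma 1 the last term costs $O_K(\mu^3)L^3$ in total. Use local convergence for $k=2$ and lower semicontinuity of the gradient norm, and then let $K\to\infty$. This gives
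$$\Omega_\lambda/\mu^2L^3\ge\tfrac g2\langle Y^2\rangle-\langle Y\rangle-o(1).$$

For the upper bound take a quasi-free state, as in [14], with condensate density $n=\mu/g$ and squeezing kernel $-n\omega(x-x')$. Here $\omega$ is smooth, radial and compactly supported. By Wick's theorem, annihilating two atoms multiplies this state by $n(1-\omega)+O(n^3)$, up to an orthogonal vector of squared norm $O(n^3)$. Its density is $n+O(n^2)$, and its energy density is
$$n^2\int\big(|\nabla\omega|^2+\tfrac12v_0(1-\omega)^2\big)+O(n^3).$$
The infimum of the integral is $g/2$, so $\Omega_\lambda/\mu^2L^3\le-1/2g+o(1)$.

The two bounds force $\langle(Y-1/g)^2\rangle\to0$. With $\langle Y^4\rangle\le C$ this gives $\langle Y^k\rangle\to g^{-k}$ for $k\le3$. The formula for $p_V$ follows from the same bounds and Lemma 2. ∎

**The centrifugal barrier.** For the pair $(1,2)$ let $R=\min\{\mu^{-1/3},\min_{j\ge3}|x_j-X|\}$.

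**Lemma 6.** *For $8\le M<\mu^{-1/3}$, we have $\langle\theta Q\,1(R>M)\rangle_2\le CM^{-1/4}\mu^3L^3$.*

*Proof.* Let $\zeta$ be a smooth cutoff equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Define
$$F=(1+r)^{-9/4}R^{1/8}\,\zeta\big(4(1+r)/R\big).$$
Test the Schrödinger equation with $F^2Q\Psi$. On the support of $F$, atoms 1 and 2 do not interact with the others. All remaining terms commute with $Q$.

For $l\ge2$, Hardy's inequality gives $-2\Delta_r\ge25/(2r^2)$. Also $H_{N-2}-E_N\ge-2\mu$. The localization formula therefore gives

$$\tfrac{25}2\langle F^2r^{-2}Q\rangle_2\le\big\langle[2\mu F^2+2(\partial_rF)^2+\tfrac32(\partial_RF)^2]Q\big\rangle_2+\mathcal E . \tag{12}$$

Here $\mathcal E$ comes from the double commutators $[F,[F,V_{ij}]]$ with $i,j\ge3$.

On $r_{ij}\le1$, moving $x_i$ and $x_j$ to $X_{ij}$ changes $F$ by at most $C(1+r)^{-9/4}$. It changes nothing unless $|X_{ij}-X|\le\mu^{-1/3}+1$. The modified $F$ commutes with $V_{ij}$. Hence
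$$|\mathcal E|\le CL^3M_4\,\mu^{-1}\int(1+r)^{-9/2}d^3r\le C\mu^3L^3 .$$

Where $R\ge4(1+r)$, the square bracket in (12) is at most $11F^2/r^2$ for small $\mu$. This part is absorbed on the left.

On the rest of the support, $1+r$ is comparable to $R$ and the bracket is at most $CR^{-25/4}$. Here we use $Q\le1$. By Lemma 1, configurations with $R\simeq2^j$ have weight at most $C\mu^32^{6j}L^3$. This includes $R=\mu^{-1/3}$, where the bound on $M_2$ is used. Since $\sum_j2^{-j/4}$ converges, we get $\langle F^2r^{-2}Q\rangle_2\le C\mu^3L^3$.

Finally, $F^2r^{-2}\ge cM^{1/4}$ when $r\le1$ and $R>M$. ∎

**Proof of Theorem 1.** Interpolate by $V_\sigma=V+\sigma w$, $0\le\sigma\le1$, with three-body solutions $\phi_\sigma$. The bounds of Lemmas 1, 2 and 6 are uniform in $\sigma$. Note that $-\bar v\theta Q\le w\le\bar v\theta Q$.

The indicator $1(R\le M)$ equals $\sum_{j\ge3}1(|x_j-X|\le M)$ unless two further atoms are near the pair. Such configurations contribute $O_M(\mu^4)L^3$. By Lemmas 5 and 6, therefore,
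$$\frac1{\mu^3L^3}\Big\langle\sum_{i<j}w_{ij}\Big\rangle=\frac1{2g^3}\int_{|\mathbf y|\le M}\phi_\sigma w_{12}\phi_\sigma+O(M^{-1/4})+o(1).$$
The same argument for $\theta Q$ on a shell $M<R\le M'$ shows that $\int_{|\mathbf y|>M}|\theta Q\phi_\sigma|^2\le CM^{-1/4}$. So we may let $M\to\infty$.

The Hellmann-Feynman theorem, dominated convergence and Lemma 2 now give the pressure formula in (2), with
$$\Gamma=\frac12\int_0^1\langle\phi_\sigma,w_{12}\phi_\sigma\rangle\,d\sigma .$$
By Lemma 5, both Legendre transforms are attained at $\mu=gn(1+o(1))$. Using each maximizer as a trial value in the other transform gives the energy formula.

*The variational formula.* Let $\mathcal F(\sigma)$ be the minimum in (3), without the factor $1/6$, with $w$ replaced by $\sigma w$. The quadratic part is the form of $h_\sigma\ge-\Delta$. The linear part is bounded on $\dot H^1$, because $\theta Q\phi\in L^2$ and $\|\theta\xi\|\le2\|\nabla_r\xi\|$.

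There is thus a unique minimizer $\xi_\sigma$, and it satisfies $h_\sigma(\phi+\xi_\sigma)=0$. Since $\xi_\sigma\in L^3(\mathbb R^6)$, Lemma 4 gives $\phi+\xi_\sigma=\phi_\sigma$. The function $\mathcal F$ is concave, with $\mathcal F(0)=0$ and $\mathcal F'(\sigma)=3\langle\phi_\sigma,w_{12}\phi_\sigma\rangle$. Hence $\mathcal F(1)=6\Gamma$. Testing the Euler-Lagrange equation with $\xi_1$ gives the second expression in (3).

*Strict positivity.* Suppose $w\ge0$, $w\ne0$ and $\Gamma=0$. Then $\xi_1=0$ and $w_{12}\phi=0$. So, for some even $l\ge2$, $P_l\phi$ vanishes on a subset of positive measure of the connected region $|\mathbf y|>r/2+1$. In that region it solves the local equation
$$(-2\Delta_r-\tfrac32\Delta_y+v_l)P_l\phi=0 .$$
A solution of a Schrödinger equation with bounded potential that vanishes on a set of positive measure vanishes throughout a connected domain [15]. Thus $P_l\phi=0$ in the whole region.

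On the other hand, as $|\mathbf y|\to\infty$ every local weak limit of $\phi$ solves the single-pair equation and tends to 1 at large $r$. By Lemma 4 it equals $f$. Consider now $S[\phi(Sx)-1]$ as $S\to\infty$. These functions are bounded in local mean square by $C/d$. Since $\Delta\phi=\sum V_{ij}\phi$, their Laplacians converge weakly to $g\sum_{i<j}\delta(x_i-x_j)$. By Liouville's theorem they converge weakly to $-a\sum_{i<j}1/r_{ij}$.

For $|\mathbf y|>r/2$, the $l$-wave part of this limit is $-2a(r/2)^l|\mathbf y|^{-l-1}$ times the Legendre polynomial of degree $l$ in $\hat{\mathbf r}\cdot\hat{\mathbf y}$. This is not zero, a contradiction. ∎

## 3 Results and discussion

Take first for $V$ the local potential $v_0(r)$. For bounded, nonnegative, radial potentials of finite range, it is known [7, 8] that
$$e(n)=4\pi an^2\Big[1+\frac{128}{15\sqrt\pi}\sqrt{na^3}+o(\sqrt{na^3})\Big].$$
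Theorem 1 extends this formula to every interaction (1). It also shows that a term $n^3\ln n$ cannot depend on the higher waves.

Take next $V=v_0P_0$, and add repulsive d, g, … waves one at a time. Each raises the energy by a strictly positive multiple of $n^3$. In the local density functional of Lemma 3, the higher waves therefore add to leading order the term $\Gamma\int|\psi|^6$, where $|\psi|^2=n$. They do not alter the coefficient of $|\psi|^4$. In Tan's formal expansion [6], $\Gamma$ corresponds to $(D'-D)/3$.

Now consider the cylindrical trap $U(x/L)$ with $U=\frac14(\omega_\perp^2r_\perp^2+\omega_z^2z^2)$. The limit $L\to\infty$ at fixed $\mu$ is the limit of many atoms at fixed peak gas parameter. We define the column density $n_c(z)$ as the weak limit of $L^{-3}\langle\sum_i\delta(z-z_i/L)\rangle$ in the ground state.

**Theorem 2.** *For small $\mu>0$ this limit exists, and*

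$$n_c(z)=\frac{4\pi}{\omega_\perp^2}\,p_V\big(\mu-\tfrac14\omega_z^2z^2\big). \tag{13}$$

*Let $V$ and $V'$ be as in Theorem 1, and choose $\mu'$ so that $\int n_c'=\int n_c$. Put $n_0=\mu/g$ and $q=(1-\omega_z^2z^2/4\mu)_+$. Then, as $n_0\to0$ and uniformly in $z$,*

$$\mu'-\mu=\frac{24}{35}\Gamma n_0^2+o(n_0^2),\qquad\frac{n_c'(z)-n_c(z)}{n_c(0)}=\frac{\Gamma n_0}{4\pi a}\Big(\frac{24}{35}q-q^3\Big)+o(n_0). \tag{14}$$

Relation (13) is that of Ho and Zhou [16], who assumed the local density approximation.

*Proof.* Replace $U$ by $U-\tau\chi(z)$, with $\chi$ bounded and continuous and $\tau$ small. Lemma 3 applies after shifting $U$ and $\mu$ by a constant. The limit $\int p_V(\mu-U+\tau\chi)$ is differentiable at $\tau=0$, because $p_V$ is convex and the level sets of $U$ have measure zero.

The ground state energy is concave in $\tau$, so its derivatives converge too. Hence $n_c(z)=\int d^2r_\perp\,(\partial_\mu p_V)(\mu-U)$. The transverse integration gives (13).

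Convexity and Lemma 5 give $\partial p_V(m)=m_+/g+o(\mu)$ for the one-sided derivatives, uniformly in $m\le2\mu$. Equality of the atom numbers implies $\mu'/\mu\to1$. Then (2) and (13) give
$$\frac{\omega_\perp^2}{4\pi}(n_c'-n_c)=(\mu'-\mu)\,[n_0q+o(n_0)]-\Gamma n_0^3q^3+o(n_0^3).$$
The left side is supported in $|z|\le4\sqrt\mu/\omega_z$ and integrates to zero. Since $\int q^3dz\big/\int q\,dz=24/35$, the first formula in (14) follows. Dividing by $p_V(\mu)=\frac12gn_0^2(1+o(1))$ gives the second. ∎

A repulsive d-wave thus lowers the central column density and moves atoms outward, to the region $0<q<\sqrt{24/35}$. This direction agrees with [3]. The relative change at the centre, however, is
$$-\frac{11}{140\pi}\,\frac{\Gamma}{a^4}\,n_0a^3 .$$
It is linear in the peak gas parameter, and so is asymptotically smaller than the LHY correction. The functional of [3] places the d-wave amplitude at a fixed momentum in the coefficient of $|\psi|^4$. That would give a relative change surviving at zero density, which Theorem 2 excludes for the interactions (1).

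A lowest order estimate, which is not part of the theorems, shows the size of $\Gamma$. For weak forces with $v_0$ of very short range, put $\phi'\approx\phi\approx1-a\sum1/r_{ij}$ in (3). The multipole expansion gives
$$\Gamma\approx8\pi a^2\sum_{l\ge2}\frac{\int r\,w_l(r)\,d^3r}{(2l-1)(2l+3)},\qquad w_l=v_l'-v_l .$$
The low-energy Born phase shift involves a different moment, $\int r^{2l}w_l\,d^3r$. So one should not expect the threshold d-wave amplitude alone to fix the effect.

The theorems are asymptotic and give no numerical error bound at $n_0a^3\sim10^{-2}$. They cover soft spheres of any finite height. They do not cover infinite hard cores, or attractive potentials with bound states such as that of $^{85}$Rb.

In conclusion, for bounded repulsive interactions of finite range, every higher partial wave enters the ground state energy density at the same order, $n^3$. Its contribution is given by the three-body problem (3), and the corresponding changes of the chemical potential and column density are given by (14).
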